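\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lower semicontinuity of maximal $f$-divergences]
{Lower semicontinuity of operator-valued maximal $f$-divergences
by finite-dimensional compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

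\begin{abstract}
We give a short proof of Okayasu's theorem that the operator-valued maximal
$f$-divergence of completely positive maps between von Neumann algebras is
jointly lower semicontinuous in the point-$\sigma$-weak topology.
The theorem is obtained in full generality: $f$ is any operator convex
function on $(0,+\infty)$, the maps need not be normal, and the nets need
not be bounded.
The proof compresses the Radon--Nikodym derivatives to finite-dimensional
subspaces, where the perspective of $f$ is continuous.
It uses only the defining inequality of operator convexity, and needs no
integral representation or variational formula.
\end{abstract}

\maketitle

\section{Introduction}

The maximal $f$-divergence is one of the basic noncommutative versions of
the classical $f$-divergence.
It was developed for matrices by Matsumoto \cite{mat}, and for
$f(t)=t\log t$ it is the relative entropy of Belavkin and Staszewski
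\cite{bs}.
For operator convex $f$, Hiai \cite{hiai} carried the theory over to normal
positive functionals on a von Neumann algebra $\cM$.
He proved joint lower semicontinuity in norm, and left the corresponding
question for the $\sigma(\cM_*,\cM)$-topology open for general $\cM$
\cite[Remark~5.7]{hiai}.

Okayasu \cite{oka} recently attached an operator-valued divergence
$\widehat S_f(\Phi\|\Psi)$ to every pair of completely positive (CP) maps
$\Phi,\Psi\colon\cM\to\cN$ between von Neumann algebras.
His lower semicontinuity theorem \cite[Section~4.5, Theorem~4.9]{oka}
asserts that
\[
\widehat S_f(\Phi\|\Psi)(\psi)
\leq
\liminf_i\widehat S_f(\Phi_i\|\Psi_i)(\psi),
\qquad \psi\in\cN_*^+,
\]
whenever $\Phi_i\to\Phi$ and $\Psi_i\to\Psi$ in the point-$\sigma$-weak
topology.
The case $\cN=\C$ settles Hiai's question.
The proof in \cite{oka} rests on the variational formula of Hiai, Ueda and
Wada \cite[Theorem~9.4]{huw}, which in turn comes from the integral
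representation of operator convex functions.
It also uses the Pusz--Woronowicz calculus of sesquilinear forms, and a
passage to the standard form of $\cN$ that is justified by a monotonicity
theorem.

The aim of this note is to prove the same theorem without these tools.
Once the divergence has been defined, we need only the definition of
operator convexity, the spectral theorem and Fatou's lemma.
No result of \cite{oka} or \cite{huw} enters the proof.

The obstacle is that the Radon--Nikodym derivative of $\Phi_i$ with respect
to $\Phi_i+\Psi_i$ acts on a Stinespring space $\cK_i$ that changes with
$i$.
However, all these spaces are obtained from the same algebraic tensor
product.
By lifting to that tensor product, we can map suitable finite-dimensional
subspaces $\cF$ of the limiting Stinespring space into every $\cK_i$.
Pulled back to $\cF$, the derivatives become matrices that converge in norm.
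A Jensen inequality shows that pulling back can only lower the divergence,
and nothing is lost in the limit as $\cF$ grows.

Several ingredients have predecessors.
Lemma~\ref{lem:transformer} is the known transformer inequality for
perspectives.
We reprove it by Davis's pinching argument \cite{davis} (see also
\cite{hp}) and the change of variables of \cite{effros,eng}.
Our regularization of $f$ is the one in \cite[Definition~2.8]{hiai}, and the
reduction to forms on a tensor product follows \cite{oka}.
The closest earlier work is that of Brown \cite{brown88,brown}, who
characterized operator convexity on a compact interval by weak lower
semicontinuity on one fixed Hilbert space.
He derives that semicontinuity from the integral representation
\cite[Theorem~3.1]{brown}, but uses finite-rank compressions for the smaller
class of strongly operator convex functions
\cite[proof of Theorem~3.2]{brown}.
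Finite-rank projections also appear in \cite[Section~5]{hiai}.
What we add is the lifting step, which lets the compression argument work
when the Hilbert space varies.

Finally, Hiai, Mosonyi and Tomamichel \cite[Theorem~D.6]{hmt} have proved
$\sigma(\cM_*,\cM)$-lower semicontinuity of maximal $f$-divergences for
arbitrary convex $f$.
Their theorem allows more functions $f$ but concerns normal functionals
only, so neither result contains the other.

\section{Preliminaries}

Inner products are linear in the first variable.
We write $\bB(\cK)_{++}$ for the positive invertible operators on a Hilbert
space $\cK$, and $\omega_\zeta=\langle\,\cdot\,\zeta,\zeta\rangle$ for the
vector functional of $\zeta\in\cK$.

Throughout, $f\colon(0,+\infty)\to\mathbb R$ is \emph{operator convex}, that
is,
\[
f(\lambda C+(1-\lambda)D)\leq\lambda f(C)+(1-\lambda)f(D),
\qquad 0\leq\lambda\leq1,
\]
for all $C,D\in\bB(\cK)_{++}$ and all $\cK$.
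In particular, $f$ is convex and continuous, and the limits
\[
f(+0)\coloneqq\lim_{r\downarrow0}f(r),
\qquad
f'(+\infty)\coloneqq\lim_{r\to+\infty}\frac{f(r)}{r}
\]
exist in $(-\infty,+\infty]$. Put
\[
p_f(t)\coloneqq(1-t)f\Bigl(\frac{t}{1-t}\Bigr)\quad(0<t<1),
\qquad
p_f(0)\coloneqq f(+0),
\qquad
p_f(1)\coloneqq f'(+\infty).
\]
Then $p_f\colon[0,1]\to(-\infty,+\infty]$ is continuous and bounded from
below.
It is convex, because the scalar perspective $(s,t)\mapsto tf(s/t)$ of a
convex function is convex.
For a positive contraction $A\in\bB(\cK)$ with spectral measure $E$, we
write
\[
p_f(A)(\omega_\zeta)
\coloneqq
\int_{[0,1]}p_f(t)\,d\langle E(t)\zeta,\zeta\rangle
\in(-\infty,+\infty].
\]

The \emph{perspective} of $C,D\in\bB(\cK)_{++}$ is
\[
\phi_f(C,D)\coloneqq D^{1/2}f(D^{-1/2}CD^{-1/2})D^{1/2}.
\]
We use it only for invertible operators, where it is norm continuous in
$(C,D)$.

\begin{lemma}\label{lem:transformer}
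Let $\cF$ be a finite-dimensional Hilbert space, let $T\colon\cF\to\cK$ be
linear and injective, and let $C,D\in\bB(\cK)_{++}$. Then
\[
\phi_f(T^*CT,T^*DT)\leq T^*\phi_f(C,D)T.
\]
\end{lemma}

\begin{proof}
Put
\[
G\coloneqq T^*DT,
\qquad
U\coloneqq D^{1/2}TG^{-1/2},
\qquad
R\coloneqq D^{-1/2}CD^{-1/2}.
\]
Then $U$ is an isometry, and $S\coloneqq2UU^*-I$ is a self-adjoint unitary
with $SU=U$.
The operator $R_0\coloneqq(R+SRS)/2$ commutes with $S$, hence with $UU^*$,
so $R_0U=U(U^*R_0U)=U(U^*RU)$. Therefore
\[
f(U^*RU)
=U^*f(R_0)U
\leq\tfrac12U^*\bigl(f(R)+Sf(R)S\bigr)U
=U^*f(R)U.
\]
Since $U^*RU=G^{-1/2}(T^*CT)G^{-1/2}$, multiplying on the left and right by
$G^{1/2}$ gives the claim.
\end{proof}

\section{\texorpdfstring{The maximal $f$-divergence of CP maps}
{The maximal f-divergence of CP maps}}

Let $\cM$ and $\cN\subseteq\bB(\cH)$ be von Neumann algebras, and let
$\Phi,\Psi\colon\cM\to\cN$ be CP maps, not necessarily normal.
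By Stinespring's theorem \cite{stinespring} and Arveson's Radon--Nikodym
theorem \cite[Theorem~1.4.2]{arveson}, there are a unital $*$-representation
$\pi\colon\cM\to\bB(\cK)$, an operator $V\in\bB(\cH,\cK)$ and a positive
contraction $A\in\pi(\cM)'$ such that $\pi(\cM)V\cH$ spans a dense subspace
of $\cK$ and
\[
(\Phi+\Psi)(x)=V^*\pi(x)V,
\qquad
\Phi(x)=V^*A\pi(x)V,
\qquad x\in\cM.
\]
These data are unique up to unitary equivalence.
Define a linear map on the algebraic tensor product by
\[
h\colon\cM\odot\cH\to\cK,
\qquad
h(x\otimes\xi)\coloneqq\pi(x)V\xi.
\]
It has dense range and satisfies
\begin{equation}\label{eq:gram}
\begin{aligned}
\langle h(x\otimes\xi),h(y\otimes\eta)\rangle
&=\langle(\Phi+\Psi)(y^*x)\xi,\eta\rangle,\\
\langle Ah(x\otimes\xi),h(y\otimes\eta)\rangle
&=\langle\Phi(y^*x)\xi,\eta\rangle.
\end{aligned}
\end{equation}

Let $E$ be the spectral measure of $A$.
Then $V^*E(\Delta)V\in\cN$ for every Borel set $\Delta$.
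Indeed, if $u'\in\cN'$ is unitary, then \eqref{eq:gram} shows that
$h(x\otimes\xi)\mapsto h(x\otimes u'\xi)$ extends to a unitary $U'$ on $\cK$
that commutes with $A$.
Since $U'V=Vu'$, the operator $V^*E(\Delta)V$ commutes with $u'$.

\begin{definition}[Okayasu \cite{oka}]\label{def:divergence}
The \emph{maximal $f$-divergence} of the pair $(\Phi,\Psi)$ is given by
\begin{equation}\label{eq:definition}
\widehat S_f(\Phi\|\Psi)(\psi)
\coloneqq
\int_{[0,1]}p_f(t)\,d\psi\bigl(V^*E(t)V\bigr),
\qquad\psi\in\cN_*^+.
\end{equation}
\end{definition}

In \cite{oka} this is written as $V^*\phi_f(A,I-A)V$, using the extended
Pusz--Woronowicz calculus.
For commuting operators that calculus is by definition the joint spectral
calculus \cite[Definition~4.1(1)]{huw}.
Thus $\phi_f(A,I-A)=p_f(A)$, and \eqref{eq:definition} is the same
definition written out.

\section{Joint lower semicontinuity}

The following lemma contains the whole argument.
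It takes the place of \cite[Lemma~4.8]{oka}.

\begin{lemma}\label{lem:key}
Assume that $f\geq0$ and $f(1)=0$.
Let $h\colon\cV\to\cK$ and $h_i\colon\cV\to\cK_i$ be linear maps from a
complex vector space into Hilbert spaces, where $i$ runs over a directed set
and $h$ has dense range.
Let $A\in\bB(\cK)$ and $A_i\in\bB(\cK_i)$ be positive contractions such that
\[
\langle h_i(Y),h_i(Z)\rangle\to\langle h(Y),h(Z)\rangle,
\qquad
\langle A_ih_i(Y),h_i(Z)\rangle\to\langle Ah(Y),h(Z)\rangle
\]
for all $Y,Z\in\cV$. Then
\[
p_f(A)(\omega_{h(X)})\leq\liminf_i\,p_f(A_i)(\omega_{h_i(X)}),
\qquad X\in\cV.
\]
\end{lemma}

\begin{proof}
Put $\zeta\coloneqq h(X)$, and denote the right-hand side by $c$.
Since $c\geq0$, we may assume that $\zeta\neq0$.
For $\eps>0$, define a real continuous function on $[0,1]$ by
\[
g_\eps(t)
\coloneqq
(1-t+\eps)f\Bigl(\frac{t+\eps}{1-t+\eps}\Bigr)
=
(1+2\eps)\,p_f\Bigl(\frac{t+2\eps\cdot\frac12}{1+2\eps}\Bigr).
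\]
Thus $g_\eps(B)=\phi_f(B+\eps I,I-B+\eps I)$ for every positive contraction
$B$.
Since $p_f$ is nonnegative, convex and continuous, with $p_f(1/2)=0$, we
have $0\leq g_\eps\leq p_f$, and $g_\eps\to p_f$ pointwise on $[0,1]$ as
$\eps\downarrow0$.

Fix $\eps>0$ and a finite-dimensional subspace $\cF$ with
$\zeta\in\cF\subseteq h(\cV)$.
Let $P_\cF$ be the projection onto $\cF$, and put
$A_\cF\coloneqq P_\cF A|_\cF$.
By lifting a basis of $\cF$ that contains $\zeta$, choose a linear map
$L\colon\cF\to\cV$ with $hL=I_\cF$ and $L\zeta=X$. Put
\[
T_i\coloneqq h_iL\colon\cF\to\cK_i,
\qquad\text{so that}\quad T_i\zeta=h_i(X).
\]
The hypothesis gives
\[
T_i^*T_i\to I_\cF,
\qquad
T_i^*A_iT_i\to A_\cF,
\]
and the convergence is in norm because $\dim\cF<\infty$.
In particular, $T_i$ is eventually injective, and then
Lemma~\ref{lem:transformer} yields
\[
\phi_f\bigl(T_i^*(A_i+\eps I)T_i,\ T_i^*(I-A_i+\eps I)T_i\bigr)
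\leq
T_i^*g_\eps(A_i)T_i.
\]
The two arguments of $\phi_f$ converge to the invertible operators
$A_\cF+\eps I$ and $I-A_\cF+\eps I$, so the left-hand side converges to
$g_\eps(A_\cF)$.
Evaluating at $\zeta$ and using $g_\eps\leq p_f$, we obtain
\begin{equation}\label{eq:finite}
\langle g_\eps(A_\cF)\zeta,\zeta\rangle
\leq
\liminf_i\,\langle g_\eps(A_i)h_i(X),h_i(X)\rangle
\leq c.
\end{equation}

Now let $\cF$ increase through all such subspaces.
As $h(\cV)$ is dense, the positive contractions $P_\cF AP_\cF$ converge
strongly to $A$.
Approximating $g_\eps$ uniformly by polynomials, we get
\[
g_\eps(A_\cF)\zeta=g_\eps(P_\cF AP_\cF)\zeta\to g_\eps(A)\zeta.
\]
Hence \eqref{eq:finite} gives $\langle g_\eps(A)\zeta,\zeta\rangle\leq c$
for every $\eps>0$.
Fatou's lemma, applied along $\eps=1/n$, shows that
$p_f(A)(\omega_\zeta)\leq c$.
\end{proof}

\begin{theorem}[Okayasu]\label{thm:main}
Let $f$ be an operator convex function on $(0,+\infty)$.
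Let $\Phi,\Psi$ be CP maps from $\cM$ to $\cN$, and let $(\Phi_i)$ and
$(\Psi_i)$ be nets of such maps, over the same directed set, with
$\Phi_i(x)\to\Phi(x)$ and $\Psi_i(x)\to\Psi(x)$ $\sigma$-weakly for each
$x\in\cM$. Then
\[
\widehat S_f(\Phi\|\Psi)(\psi)
\leq
\liminf_i\widehat S_f(\Phi_i\|\Psi_i)(\psi),
\qquad\psi\in\cN_*^+.
\]
\end{theorem}

\begin{proof}
Subtracting an affine function $ar+b$ from $f(r)$ subtracts $at+b(1-t)$ from
$p_f(t)$, and hence subtracts $a\psi(\Phi(1))+b\psi(\Psi(1))$ from
\eqref{eq:definition}.
The corresponding terms for $(\Phi_i,\Psi_i)$ converge to this number.
After subtracting a supporting line of $f$ at $1$, we may therefore assume
that $f\geq0$ and $f(1)=0$.

Let $h,A$ and $h_i,A_i$ be associated with $(\Phi,\Psi)$ and
$(\Phi_i,\Psi_i)$ as in Section~3.
By \eqref{eq:gram}, they satisfy the hypotheses of Lemma~\ref{lem:key} with
$\cV=\cM\odot\cH$.
Being normal and positive, $\psi$ has the form
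$\sum_{n=1}^\infty\omega_{\xi_n}|_\cN$ with $\xi_n\in\cH$.
Put $X_n\coloneqq1\otimes\xi_n$.
Since $h(X_n)=V\xi_n$ and $p_f\geq0$, formula \eqref{eq:definition} becomes
\[
\widehat S_f(\Phi\|\Psi)(\psi)
=\sum_{n=1}^\infty p_f(A)(\omega_{h(X_n)}),
\]
and likewise for each $i$.
All terms are nonnegative, so Lemma~\ref{lem:key} gives, for every $N$,
\[
\sum_{n=1}^Np_f(A)(\omega_{h(X_n)})
\leq
\liminf_i\sum_{n=1}^Np_f(A_i)(\omega_{h_i(X_n)})
\leq
\liminf_i\widehat S_f(\Phi_i\|\Psi_i)(\psi).
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Take $\cM=\C$, $\cN=\bB(\ell^2)$, $\Phi(z)=zH$ and $\Psi(z)=zI$, where
$H\in\bB(\ell^2)_{++}$.
Then $V=(H+I)^{1/2}$ and $A=H(H+I)^{-1}$, so
$\widehat S_f(\Phi\|\Psi)=f(H)$.
In this case Theorem~\ref{thm:main} says that $H\mapsto f(H)$ is weakly
lower semicontinuous.
By Brown's characterization \cite[Theorem~3.1(a)]{brown}, this property
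forces a continuous $f$ to be operator convex.
Thus the theorem fails for \eqref{eq:definition} whenever $f$ is convex but
not operator convex.
\end{remark}

\section{\texorpdfstring{Application to Hiai's maximal $f$-divergence}
{Application to Hiai's maximal f-divergence}}

Let $\rho,\sigma\in\cM_*^+$, and let $(\pi,\cK,\zeta)$ be the GNS
representation of $\rho+\sigma$.
Let $A\in\pi(\cM)'$ be the positive contraction with
$\rho(x)=\langle A\pi(x)\zeta,\zeta\rangle$.
Hiai's integral formula \cite[Theorem~4.2]{hiai} states that his maximal
$f$-divergence is
\[
\widehat S_f^{\mathrm{Hiai}}(\rho\|\sigma)=p_f(A)(\omega_\zeta).
\]
This is \eqref{eq:definition} for $\cN=\C$ and $\psi=\mathrm{id}_\C$.
Theorem~\ref{thm:main} therefore recovers the answer to Hiai's question
given in \cite{oka}.

\begin{corollary}\label{cor:hiai}
For any von Neumann algebra $\cM$, the function
$(\rho,\sigma)\mapsto\widehat S_f^{\mathrm{Hiai}}(\rho\|\sigma)$ on
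$\cM_*^+\times\cM_*^+$ is lower semicontinuous for the product of the
$\sigma(\cM_*,\cM)$-topologies.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:hiai} also follows from Hiai's own results by a standard
argument.
His divergence is jointly convex and norm lower semicontinuous
\cite[Theorems~2.9 and~5.5]{hiai}, so its sublevel sets are convex and norm
closed in $\cM_*\oplus\cM_*$.
By Mazur's theorem they are weakly closed, and the weak topology of $\cM_*$
is $\sigma(\cM_*,\cM)$.
This argument does not prove Theorem~\ref{thm:main}.
Already for $\cN=\C$, that theorem covers non-normal functionals with the
weak$^*$ topology of $\cM^*$, in which a norm closed convex set need not be
closed.
\end{remark}

\subsection*{AI statement}

This note, including its proofs, was written by Claude (Anthropic).
It has not been refereed.

\end{document}
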